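# Parent Lindbladians for All Exactly Renormalizable Matrix Product Density Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalization fixed points (RFPs) of matrix product density operators (MPDOs) are the model states of one-dimensional mixed-state phases. Local Lindbladians that stabilize them are known for simple RFPs, for RFPs built from $C^*$-weak Hopf algebras, and for one further example. We construct a nearest-neighbor, frustration-free parent Lindbladian for every RFP, using only the two channels that define it. Its steady states are also steady under any other few-body Lindbladian that fixes the MPDO. If the MPDO has no long-range correlations, the terms commute and a ring of $N$ sites mixes in time $O(\log N)$. This includes the Fibonacci boundary state. Otherwise the mixing time is $O(N)$, and no local Lindbladian of minimal degeneracy is commuting or asymptotically faster. Away from fixed points, we show that an MPDO has a parent Lindbladian with bounded degeneracy on open chains if and only if it can be renormalized exactly.

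## I. Introduction

Parent Hamiltonians connect tensor networks to physical models. Every matrix product state (MPS) is a ground state of a local, frustration-free Hamiltonian [3], and at a renormalization fixed point (RFP) the terms of this Hamiltonian commute [2].

For mixed states, ground states are replaced by steady states of Lindbladians [4], and MPS by matrix product density operators (MPDOs). The RFPs of MPDOs [2] are more varied than those of MPS. They include boundary states of topologically ordered models [5], some of which are nontrivial despite having no long-range correlations [6, 7].

Liu, Ruiz-de-Alarcón, Styliaris, Sun, Pérez-García and Cirac [1] proposed building a parent Lindbladian from the coarse-graining and fine-graining channels of an RFP. They proved frustration-freeness and computed the degeneracy for simple RFPs and for RFPs generated by $C^*$-weak Hopf algebras. These classes do not exhaust the RFPs [8], and outside them only the CZX state was treated. Commutativity and rapid mixing were obtained for some subclasses, but not for general weak Hopf algebras. The extension beyond fixed points was posed as an open problem.

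In this paper, we treat all RFPs at once and decide exactly when commutativity and rapid mixing are possible. We then characterize the MPDOs, at or away from a fixed point, that have a parent Lindbladian of bounded degeneracy on open chains. Table I compares the results.

| | Ref. [1] | This work |
|---|---|---|
| RFPs covered | Simple, weak Hopf, CZX | All |
| Minimal degeneracy | $g$, for simple and biconnected weak Hopf RFPs | $\hat g\ge g$, for all RFPs |
| Commuting and rapid-mixing | Injective simple, Hopf, CZX | If and only if there are no long-range correlations |
| Mixing time otherwise | No upper bound | $\Theta(N)$, optimal |
| Beyond RFPs | Open | Bounded open-chain degeneracy if and only if exactly renormalizable |

*Table I. Here $g$ is the number of normal blocks of the tensor, and $\hat g$ is defined in Section V D.*

The Lindbladians of Ref. [1] have since been used to prove phase equivalences [9], and the simple injective ones are stable under perturbations [10]. Rapid mixing is also known for injective MPS [12], improving on Ref. [11], and for one-dimensional Gibbs states [13, 14]. These results do not cover general RFPs, which can be mixed, rank-deficient and necessarily degenerate.

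For arbitrary states, Johnson, Ticozzi and Viola [15] characterized unique frustration-free stabilization at full rank, and obtained sufficiency at lower rank under an extra support condition. Bondarenko [16] gave an algorithm for MPDOs. Our starting point is Kato's analysis of exact renormalization through the Koashi–Imoto decomposition [17].

Section II summarizes the results and Section III collects background. Section IV derives the structure of a general RFP. Sections V and VI construct parent Lindbladians at and away from fixed points, and Section VII lists open questions.

## II. Summary of Results

Let $M$ be an RFP tensor generating the state $\rho_N$ on a ring of $N\ge3$ sites. Following Ref. [1], we take
$$\mathcal L=\sum_{i=1}^N(\mathcal E_i-\mathrm{id}),\qquad \mathcal E=\mathcal T\circ\mathcal S,$$
where $\mathcal S$ merges two sites and $\mathcal T$ splits one. The RFP condition does not determine $\mathcal S$ outside the support of the state. We choose it there so that repairing one bond disturbs its neighbors as little as possible. This gives the following properties.

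- **Frustration-freeness for every RFP.** Each steady state is annihilated by each term, and the degeneracy $\hat g$ does not depend on $N$ (Theorems V.3 and V.4).

- **Smallest possible steady-state space.** Any $k$-body Lindbladian that annihilates $\rho_N$, with $N\ge 2k+1$, annihilates all of $\ker\mathcal L$ (Theorem V.5). The minimum $\hat g$ can exceed $g$ by an arbitrary amount.

- **Commuting terms without long-range correlations.** In this case $\|e^{t\mathcal L}-\mathcal P\|_\diamond\le2Ne^{-t}$, where $\mathcal P$ projects onto the steady states (Theorem V.3).

- **Optimal mixing with long-range correlations.** In this case the mixing time is $O(N)$. A local Lindbladian of minimal degeneracy cannot commute, and at bounded strength it needs time $\Omega(N)$ (Theorem V.6).

For a general MPDO we use a construction of larger range.

- **Existence beyond fixed points.** At every range, with at most one exception, we find the smallest degeneracy of a parent Lindbladian and attain it (Theorem VI.1). It is bounded on open chains, for some range, exactly when the MPDO is exactly renormalizable (Theorem VI.2).

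## III. Preliminaries

All spaces are finite-dimensional, and inverses of positive operators are taken on their supports. The dual $\Psi^*$ of a map is defined by $\mathrm{Tr}[a\Psi(x)]=\mathrm{Tr}[\Psi^*(a)x]$.

### A. Matrix product density operators

A tensor is a square matrix $u=(u_{\alpha\beta})$ of one-site operators. We write
$$u^{[n]}_{\alpha\beta}=\sum_{\gamma_1,\dots,\gamma_{n-1}}u_{\alpha\gamma_1}\otimes\cdots\otimes u_{\gamma_{n-1}\beta},\qquad \rho_N(u)=\sum_\alpha u^{[N]}_{\alpha\alpha}.$$

As in Ref. [1], $M$ has physical dimension $d$, generates positive operators $\rho_N=\rho_N(M)$, and is in horizontal canonical form $M=\bigoplus_{c=1}^g\mu_c\otimes M_c$. The $\mu_c$ are invertible diagonal matrices and the $M_c$ form a basis of normal tensors. We use one consequence of this form [2]: for all $n$ at least some $n_0$, the entries of $M_1^{[n]},\dots,M_g^{[n]}$ are linearly independent.

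Let $G_n$ be the span of the entries of $M^{[n]}$. If $N\ge n+n_0$ and $\mathrm{tr}\,\mu_c^N\neq0$ for all $c$, then
$$G_n=\{\mathrm{Tr}_{n+1,\dots,N}[(\mathbf 1\otimes O)\rho_N]: O\text{ arbitrary}\}.\tag{1}$$
There are arbitrarily large such $N$, since finitely many phases have common powers arbitrarily close to $1$. Hence $G_n$ is spanned by states.

**Definition III.1** [2]. $M$ is an *RFP* if there are channels $\mathcal T_0,\mathcal S_0$ with $\mathcal T_0(M_{\alpha\beta})=M^{[2]}_{\alpha\beta}$ and $\mathcal S_0(M^{[2]}_{\alpha\beta})=M_{\alpha\beta}$.

For an RFP, $\mathcal T_0(M_c)=\mu M_c^{[2]}$ for each diagonal entry $\mu$ of $\mu_c$. These entries therefore coincide, and we rescale them to $1$. Iterating $\mathcal T_0$ maps $M_c$ to $M_c^{[n]}$, so linear independence already holds on one site. Thus Eq. (1) holds for every $N>n$.

**Definition III.2.** $M$ is *exactly renormalizable* if there is a $d_*$ such that, for every $n$, there are channels from $n$ sites to a $d_*$-dimensional system and back whose composition is the identity on $G_n$.

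This is Kato's necessary condition for a convergent exact renormalization flow. It holds for RFPs, for MPS, and for Gibbs states of commuting nearest-neighbor Hamiltonians [17].

### B. Fixed points of channels

We use the following standard facts. They also apply to channels on direct sums of matrix algebras.

**(F1)** [20] The fixed-point space of a channel, and the kernel of a Lindbladian, have the form
$$\mathcal F=\bigoplus_\lambda B(\mathcal H_\lambda)\otimes\tau_\lambda\ \oplus\ 0\quad\text{on}\quad\bigoplus_\lambda(\mathcal H_\lambda\otimes\mathcal K_\lambda)\oplus\mathcal H_0,\tag{2}$$
with invertible states $\tau_\lambda$ on $\mathcal K_\lambda$. In particular, $xyz^{-1}\in\mathcal F$ whenever $x,y,z\in\mathcal F$ and $z\ge0$.

**(F2)** [20] Suppose a channel $\Psi$ has an invertible fixed state. Then $\mathrm{Fix}\,\Psi^*$ is the commutant of its Kraus operators and their adjoints. Moreover $\mathrm{Fix}\,\Psi=(\mathrm{Fix}\,\Psi^*)\,w$ for some $w>0$ commuting with $\mathrm{Fix}\,\Psi^*$.

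**(F3)** [20] A channel obeys $\Psi^*(a^\dagger a)\ge\Psi^*(a)^\dagger\Psi^*(a)$. If equality holds for both $a$ and $a^\dagger$, then $\Psi(\Psi^*(a)x)=a\Psi(x)$ and $\Psi(x\Psi^*(a))=\Psi(x)a$ for all $x$.

**(F4)** (Takesaki [21]) If $\sigma>0$ and $\mathcal D$ is a unital $*$-subalgebra with $\sigma\mathcal D\sigma^{-1}=\mathcal D$, then $\mathcal D\sigma$ is the fixed-point space of a channel.

**(F5)** (Koashi–Imoto [18, 19]) A space $G$ spanned by states lies in a space $\mathcal F$ of the form (2), with the same support projector $P$, that has the following property. Every channel fixing $G$ pointwise also fixes $\mathcal F$ pointwise, and its Kraus operators $K$ satisfy $KP\in\bigoplus_\lambda\mathbf 1\otimes B(\mathcal K_\lambda)\oplus0$.

We write $\mathcal F_n$ for the space that (F5) assigns to $G_n$.

### C. Parent Lindbladians

A *parent Lindbladian of range $\ell$* is a sum of Lindbladians, each acting on $\ell$ consecutive sites and annihilating $G_\ell$. Whenever Eq. (1) applies, this means that each term annihilates $\rho_N$.

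The *steady-state degeneracy* is $\dim\ker\mathcal L$. A Lindbladian is *frustration-free* if each term annihilates all of $\ker\mathcal L$. The long-time average of $e^{t\mathcal L}$ is a channel $\mathcal P$ that projects onto $\ker\mathcal L$. The *mixing time* is the time needed to make $\|e^{t\mathcal L}-\mathcal P\|_\diamond$ smaller than a fixed small constant.

## IV. Structure of Renormalization Fixed Points

### A. Compressing a site

Let $M$ be an RFP. Apply (F5) to $G_1$ and set $\mathcal A=\bigoplus_\lambda B(\mathcal H_\lambda)$. The channel $\mathrm{Enc}(x)=\bigoplus_\lambda x_\lambda\otimes\tau_\lambda$ has a left inverse $\mathrm{Dec}$. This channel measures $\lambda$ and traces out $\mathcal K_\lambda$, and it replaces inputs in $\mathcal H_0$ by a fixed state.

We regard the entries of $M$ as elements of $\mathcal A$ and call their span $G$. They satisfy the RFP equations with
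$$\mathcal T=\mathrm{Dec}^{\otimes2}\,\mathcal T_0\,\mathrm{Enc},\qquad\mathcal S'=\mathrm{Dec}\,\mathcal S_0\,\mathrm{Enc}^{\otimes2}.$$
By (F5), the compressed site has the following rigidity property.

**(R)** *The only channel on $\mathcal A$ that fixes $G$ pointwise is the identity.*

Let $\sigma\in G$ be the normalized one-site marginal of $\rho_2$. By Eq. (1), it is invertible in $\mathcal A$. Since $\rho_3=(\mathcal T\otimes\mathrm{id})\rho_2=(\mathrm{id}\otimes\mathcal T)\rho_2$ is translation invariant, both marginals of $\mathcal T(\sigma)$ equal $\sigma$.

The next lemma is essentially contained in Refs. [2, 17]. We give a direct proof.

**Lemma IV.1.** Let $\nu=\mathcal T(\mathbf 1)$, with support projector $P$. There is a $*$-homomorphism $\Delta:\mathcal A\to\mathcal A\otimes\mathcal A$ with $\Delta(\mathbf 1)=P$ and
$$\mathcal T(x)=\Delta(x)\nu=\nu\Delta(x).\tag{3}$$
Both maps are coassociative:
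$$\mathcal T_3:=(\mathcal T\otimes\mathrm{id})\mathcal T=(\mathrm{id}\otimes\mathcal T)\mathcal T,\qquad\Delta_3:=(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta.$$
The support of $\mathcal T_3(\mathbf 1)$ is $\Delta_3(\mathbf 1)$.

*Proof.* By (R), $\mathcal S'\mathcal T=\mathrm{id}$. For $a=\mathcal S'^*(x)$, two uses of the inequality in (F3) give $x^\dagger x\ge\mathcal T^*(a^\dagger a)\ge x^\dagger x$. The same holds for $x^\dagger$, so
$$\mathcal T(xz)=\mathcal S'^*(x)\mathcal T(z),\qquad\mathcal T(zx)=\mathcal T(z)\mathcal S'^*(x).\tag{4}$$
Taking $z=\mathbf 1$ shows that $\mathcal S'^*(x)$ commutes with $\nu$. Then $\Delta(x)=\mathcal S'^*(x)P$ satisfies Eq. (3), and it is multiplicative by Eq. (4).

The derivation of Eq. (4) applies to any channel with a left-inverse channel. It shows that such a channel is determined by its left inverse and its value on one invertible element. The channels $(\mathcal T\otimes\mathrm{id})\mathcal T$ and $(\mathrm{id}\otimes\mathcal T)\mathcal T$ agree on $G$, which contains $\sigma$. By (R), both have the left inverse $\mathcal S'(\mathcal S'\otimes\mathrm{id})$. They are therefore equal.

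Finally, $\mathcal T_3(\mathbf 1)$ has the same support as $(\mathcal T\otimes\mathrm{id})(P)$, namely $(\Delta\otimes\mathrm{id})(P)$. Equation (3) then gives $(\Delta\otimes\mathrm{id})\Delta(x)=\mathcal T_3(x)\mathcal T_3(\mathbf 1)^{-1}$. The mirror argument gives the same expression for $(\mathrm{id}\otimes\Delta)\Delta(x)$. ∎

Put $m=\Delta^*$ and $m_3=\Delta_3^*$. These maps are completely positive and satisfy
$$m\mathcal T=\mathrm{id},\qquad\mathrm{Tr}\,m(y)=\mathrm{Tr}(Py),\qquad m_3=m(m\otimes\mathrm{id})=m(\mathrm{id}\otimes m).\tag{5}$$
The first identity follows from $\mathrm{Tr}[\Delta(x)\mathcal T(z)]=\mathrm{Tr}\,\mathcal T(xz)=\mathrm{Tr}(xz)$.

### B. Boundary algebras

Consider the channels $\Lambda_L=\mathrm{Tr}_2\circ\mathcal T$ and $\Lambda_R=\mathrm{Tr}_1\circ\mathcal T$. Both fix $\sigma$. By coassociativity they are idempotent, and $\Lambda_L\Lambda_R=\Lambda_R\Lambda_L=\mathrm{Tr}_{13}\circ\mathcal T_3$. By (F2),
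$$\mathcal A_L=\mathrm{Fix}\,\Lambda_L^*,\qquad\mathcal A_R=\mathrm{Fix}\,\Lambda_R^*$$
are unital $*$-algebras. They describe the left and right ends of a site. The next lemma shows that the constraint $P$ on a bond involves only the two ends that meet there.

**Lemma IV.2.** The algebras $\mathcal A_L$ and $\mathcal A_R$ commute. For $a,a'\in\mathcal A_L$ and $b,b'\in\mathcal A_R$,
$$\begin{aligned}\mathcal T(ab\,x\,a'b')&=(a\otimes b)\,\mathcal T(x)\,(a'\otimes b'),\\ \Delta(ab)&=(a\otimes b)P=P(a\otimes b),\\ m\big((a\otimes b)\,y\,(a'\otimes b')\big)&=ab\,m(y)\,a'b'.\end{aligned}\tag{6}$$
Moreover, $\sigma=\omega\sigma_L\sigma_R$ with positive invertible factors, where $\sigma_L\in\mathcal A_L$, $\sigma_R\in\mathcal A_R$, and $\omega$ commutes with both algebras. Finally,
$$\mathcal T(\omega)=\eta\,(\omega\otimes\omega),\qquad0\le\eta\in\mathcal A_R\otimes\mathcal A_L,\tag{7}$$
and $\eta$ has support $P$. In particular, $P\in\mathcal A_R\otimes\mathcal A_L$.

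*Proof.* For $a\in\mathcal A_L$ we have $\mathcal T^*(a\otimes\mathbf 1)=a$, and likewise for $a^\dagger a$ and $aa^\dagger$. So (F3) applies to $a\otimes\mathbf 1$, and similarly to $\mathbf 1\otimes b$. This gives the first line of Eq. (6), as well as $\mathcal T(ab)=(a\otimes b)\nu=\mathcal T(ba)$. Since $\mathcal T$ is injective, $ab=ba$. The second line follows from Eq. (3), and the third by duality.

By (F2), $\mathrm{Fix}\,\Lambda_L=\mathcal A_Lw_L$ and $\mathrm{Fix}\,\Lambda_R=\mathcal A_Rw_R$. Write $\sigma=\sigma_Lw_L=\sigma_Rw_R$. The operators $\sigma,\sigma_L,\sigma_R$ are positive, invertible and mutually commuting. Set
$$\omega=\sigma\sigma_L^{-1}\sigma_R^{-1}=w_L\sigma_R^{-1}=w_R\sigma_L^{-1}.$$
The last two expressions show that $\omega$ commutes with $\mathcal A_L$ and with $\mathcal A_R$.

Coassociativity gives $(\Lambda_R\otimes\mathrm{id})\mathcal T=\mathcal T\Lambda_R$ and $(\mathrm{id}\otimes\Lambda_L)\mathcal T=\mathcal T\Lambda_L$. Hence $\mathcal T(\sigma)\in\mathrm{Fix}\,\Lambda_R\otimes\mathrm{Fix}\,\Lambda_L$. That is, $\mathcal T(\sigma)=\eta\,(\omega\sigma_L\otimes\omega\sigma_R)$ for some $\eta\in\mathcal A_R\otimes\mathcal A_L$. Comparing with $\mathcal T(\sigma)=\mathcal T(\omega)(\sigma_L\otimes\sigma_R)$ yields Eq. (7). Since $\eta$ commutes with $\omega\otimes\omega$, it is positive and has the support of $\mathcal T(\omega)$, which is $P$. ∎

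### C. Long-range correlations

The algebra $\mathcal A_L\cap\mathcal A_R$ is commutative and commutes with $\sigma$. Let $q_1,\dots,q_r$ be its minimal projectors, and call $s\in\{1,\dots,r\}$ the *label* of a site. Put $p_s=\mathrm{Tr}(q_s\sigma)>0$ and $\sigma_s=q_s\sigma/p_s$.

**Lemma IV.3.** The normalized marginal of $\rho_N$ on any two non-adjacent sites is
$$\mathrm{Tr}_2\,\mathcal T_3(\sigma)=\sum_{s=1}^rp_s\,\sigma_s\otimes\sigma_s.\tag{8}$$
Hence the MPDO has long-range correlations if and only if $r>1$.

*Proof.* The state $\rho_N$ arises from $\rho_4$ by splitting sites 2 and 4 repeatedly, and $\mathrm{Tr}_4\,\rho_4\propto\mathcal T_3(\sigma)$. So the marginal is the left side of Eq. (8).

This operator equals both $(\Lambda_L\otimes\mathrm{id})\mathcal T(\sigma)$ and $(\mathrm{id}\otimes\Lambda_R)\mathcal T(\sigma)$. Since $\mathcal T(\sigma)\in\mathrm{Fix}\,\Lambda_R\otimes\mathrm{Fix}\,\Lambda_L$, it is fixed by $\Lambda_L\Lambda_R$ on each factor. By (F2), $\mathrm{Fix}(\Lambda_L\Lambda_R)=(\mathcal A_L\cap\mathcal A_R)\sigma$, which is spanned by the $\sigma_s$. By Eq. (6), the coefficient of $\sigma_s\otimes\sigma_{s'}$ is
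$$\mathrm{Tr}[(q_s\otimes\mathbf 1\otimes q_{s'})\mathcal T_3(\sigma)]=\mathrm{Tr}(q_sq_{s'}\sigma)=\delta_{ss'}p_s.\qquad∎$$

## V. Parent Lindbladian Constructions: Renormalization Fixed Points

### A. The local channel

Define
$$Q=\sum_sq_s\otimes q_s,\qquad K=\mathrm{Tr}_2\,\Delta_3(\mathbf 1),\qquad J=K^{-1/2}(Q-P).$$
By Lemma IV.2, $P\le Q$ and $\Delta_3(\mathbf 1)=P_{12}P_{23}$. Hence $Q$, $K$ and $J$ all lie in $\mathcal A_R\otimes\mathcal A_L$. The operators $\Delta_3(\mathbf 1)$ and $\mathcal T_3(\sigma)$ have the same support, so Eq. (8) shows that $K$ has support $Q$. Therefore $J^\dagger KJ=Q-P$.

Our coarse-graining channel is
$$\mathcal S(y)=m(y)+m_3\big((JyJ^\dagger)_{13}\otimes\mathbf 1_2\big)+\sum_{s\ne s'}\mathrm{Tr}[(q_s\otimes q_{s'})y]\;\sigma_{\min(s,s')}.\tag{9}$$
The first term merges two sites that satisfy the constraint $P$. The second treats sites that violate it but have equal labels: it inserts a third site between them and merges all three. The last term resolves a conflict of labels in favor of the smaller one. For Hopf algebras $P=\mathbf 1$ and only the first term is present, as in Ref. [1]; a related gluing channel appears in Ref. [5].

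Each term is completely positive, and their traces are $\mathrm{Tr}(Py)$, $\mathrm{Tr}[(Q-P)y]$ and $\mathrm{Tr}[(\mathbf 1-Q)y]$. So $\mathcal S$ is a channel. The last two terms vanish on $\mathcal T(\mathcal A)$, which gives $\mathcal S\mathcal T=\mathrm{id}$. Thus $\mathcal E=\mathcal T\mathcal S$ is an idempotent channel with range $\mathcal T(\mathcal A)$.

On a ring of $N\ge3$ sites, let $\mathcal E_i$ act on sites $i,i+1$, and set
$$\mathcal L=\sum_{i=1}^N(\mathcal E_i-\mathrm{id}),\qquad\mathcal Z_N=\bigcap_i\mathrm{Fix}\,\mathcal E_i.\tag{10}$$
The RFP equations give $\rho_N\in\mathcal Z_N$.

On the physical sites the local channel is $\mathrm{Enc}^{\otimes2}\,\mathcal E\,\mathrm{Dec}^{\otimes2}$. Because $\mathrm{Dec}\circ\mathrm{Enc}=\mathrm{id}$, a product of physical channels equals the corresponding product of the $\mathcal E_i$, preceded by $\mathrm{Dec}$ and followed by $\mathrm{Enc}$ on every site it touches. The statements about products below therefore hold for the physical channels too. We identify $\mathcal A^{\otimes N}$ with its image under $\mathrm{Enc}^{\otimes N}$. This identification preserves adjoints and the operation $xyz^{-1}$ of (F1).

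### B. Commutativity

We first treat $\mathcal C=\mathcal Tm$, the part of $\mathcal E$ supported on $P$. The argument resembles the derivation of the Frobenius relation for Q-systems [22], but it does not use a unit.

**Lemma V.1.** The maps $\mathcal C_{12}$ and $\mathcal C_{23}$ commute, and
$$(m\otimes\mathrm{id})(\mathrm{id}\otimes\mathcal T)=(\mathrm{id}\otimes m)(\mathcal T\otimes\mathrm{id}).\tag{11}$$

*Proof.* Let $\tilde\eta=\eta+\mathbf 1-P$, and put $W_2=\tilde\eta\,\omega^{\otimes2}$ and $W_3=\tilde\eta_{12}\tilde\eta_{23}\,\omega^{\otimes3}$. These are products of commuting, positive, invertible operators. Give $\mathcal A^{\otimes n}$ the inner product $\langle x,y\rangle=\mathrm{Tr}(x^\dagger yW_n^{-1})$ for $n=2,3$, and denote the corresponding adjoint by $\ddagger$.

Let $U=\mathcal T\otimes\mathrm{id}$ and $V=\mathrm{id}\otimes\mathcal T$. Equations (3), (6) and (7) give $U(yW_2)=(\Delta\otimes\mathrm{id})(y)\,W_3$. Therefore
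$$\langle x,U(yW_2)\rangle=\mathrm{Tr}[x^\dagger(\Delta\otimes\mathrm{id})(y)]=\langle(m\otimes\mathrm{id})x,\,yW_2\rangle.$$
So $U^\ddagger=m\otimes\mathrm{id}$, and likewise $V^\ddagger=\mathrm{id}\otimes m$. By Eq. (5), $U$ and $V$ are isometries, so $X=U^\ddagger V$ is a contraction. It is also idempotent:
$$X^2=(m_3\otimes\mathrm{id})(\mathrm{id}\otimes\mathcal T_3)=(m\otimes\mathrm{id})(\mathrm{id}\otimes m\mathcal T\otimes\mathrm{id})(\mathrm{id}\otimes\mathcal T)=X.$$
An idempotent contraction is an orthogonal projector. Hence $X=X^\ddagger$, which is Eq. (11).

If $y=Xy$, then $\langle Uy,Vy\rangle=\|y\|^2$, which forces $Uy=Vy$. Thus $UX=VX$, and
$$\mathcal C_{12}\mathcal C_{23}=UU^\ddagger VV^\ddagger=(UX)(VX)^\ddagger$$
is self-adjoint. Two orthogonal projectors with a self-adjoint product commute. ∎

Let $\mathcal E^0$ be $\mathcal T$ composed with the first two terms of Eq. (9). For $r=1$ we have $\mathcal E^0=\mathcal E$.

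**Lemma V.2.** The maps $\mathcal E_i^0$ commute with one another.

*Proof.* Put $\phi(x)=m(x\otimes\mathbf 1)$, $\phi'(x)=m(\mathbf 1\otimes x)$ and $\mathcal J(y)=JyJ^\dagger$. By Eq. (5), the inserted site can be merged first with either neighbor. This gives two factorizations $\mathcal E^0=\mathcal C\Phi=\mathcal C\Phi'$, where
$$\Phi=\mathrm{id}+(\phi\otimes\mathrm{id})\mathcal J,\qquad\Phi'=\mathrm{id}+(\mathrm{id}\otimes\phi')\mathcal J.$$
Write $\mathcal E^0_{12}=\mathcal C_{12}\Phi_{12}$ and $\mathcal E^0_{23}=\mathcal C_{23}\Phi'_{23}$.

On site 2, $\Phi_{12}$ acts only through left and right multiplications by $\mathcal A_L$, and $\Phi'_{23}$ only through multiplications by $\mathcal A_R$. So these two maps commute. By Eq. (6), $\Phi_{12}$ commutes with $\mathcal C_{23}$, and $\Phi'_{23}$ commutes with $\mathcal C_{12}$. Lemma V.1 covers the remaining pair. Maps on disjoint bonds commute trivially. ∎

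### C. Frustration-freeness and mixing time

**Theorem V.3.** For every RFP and every $N\ge3$, $\ker\mathcal L=\mathcal Z_N$, so $\mathcal L$ is frustration-free. Moreover:

1. If $r=1$, the terms of $\mathcal L$ commute and $\|e^{t\mathcal L}-\mathcal P\|_\diamond\le2Ne^{-t}$.
2. If $r>1$, then $\|e^{t\mathcal L}-\mathcal P\|_\diamond\le2\cdot8^Ne^{-t/2}$.

*Proof.* Give each bond an independent Poisson clock of rate one, and apply $\mathcal E_i$ whenever clock $i$ rings. Expanding the exponential shows that $e^{t\mathcal L}$ is the average of the resulting product.

Suppose that, outside an event of probability $p(t)$, this product has range in $\mathcal Z_N$. Then $e^{t\mathcal L}=(1-p)\Psi+p\Psi'$ for channels $\Psi,\Psi'$, where $\Psi$ has range in $\mathcal Z_N\subseteq\ker\mathcal L$. Using $\mathcal Pe^{t\mathcal L}=\mathcal P$ and $\mathcal P\Psi=\Psi$, we obtain
$$\|e^{t\mathcal L}-\mathcal P\|_\diamond=p\,\|\Psi'-\mathcal P\Psi'\|_\diamond\le2p.$$
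If $p(t)\to0$, every $y\in\ker\mathcal L$ is a limit of elements $\Psi(y)\in\mathcal Z_N$, so $\ker\mathcal L=\mathcal Z_N$. It remains to bound $p$.

For $r=1$, the $\mathcal E_i$ are commuting idempotents by Lemma V.2. It suffices that every clock rings once, so $p\le Ne^{-t}$.

For $r>1$, we follow the labels. By Eq. (6), $\mathcal T^*(q_s\otimes q_{s'})=\delta_{ss'}q_s$. The first two terms of Eq. (9) contribute $(q_s\otimes\mathbf 1)P$ and $(q_s\otimes\mathbf 1)(Q-P)$ to $\mathcal S^*(q_s)$, and these add up to $q_s\otimes q_s$. Therefore
$$\mathcal E^*(q_s\otimes q_{s'})=\delta_{ss'}\sum_{j,j':\ \min(j,j')=s}q_j\otimes q_{j'}.$$
The labels thus evolve classically: $\mathcal E_i$ replaces both labels on its bond by their minimum.

Suppose the sequence of rings contains, as a subsequence, the three successive sweeps
$$(1,\dots,N-1),\qquad(N-1,\dots,1),\qquad(1,\dots,N).$$
A site holding the smallest label keeps it, so the first two sweeps spread that label to all sites. From then on every output is supported on $\sum_sq_s^{\otimes N}$, where $\mathcal E_i=\mathcal E_i^0$. The rest of the product contains each $\mathcal E_i^0$, so by Lemma V.2 its range lies in $\mathcal Z_N$.

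The waiting time $\theta$ for this subsequence is a sum of at most $3N$ independent exponential variables of mean one. Hence $\mathbb E\,e^{\theta/2}\le8^N$, and Markov's inequality gives $p\le8^Ne^{-t/2}$. ∎

### D. Steady states

The product $a\star b=\mathcal T^*(a\otimes b)$ makes $\mathcal A$ an associative algebra, which need not be unital or semisimple. Call a tensor $u$ with entries in $\mathcal A$ a *$\mathcal T$-tensor* if $\mathcal T(u_{\alpha\beta})=u^{[2]}_{\alpha\beta}$. This says precisely that $\pi_u(a)_{\alpha\beta}=\mathrm{Tr}(au_{\alpha\beta})$ is a representation of $(\mathcal A,\star)$.

Let $\mathcal R$ be the radical of $(\mathcal A,\star)$, its largest nilpotent ideal. By Wedderburn's theorem, $\mathcal A/\mathcal R$ is a direct sum of full matrix algebras. We define $\hat g$ as their number, and we let $u^1,\dots,u^{\hat g}$ be the corresponding irreducible $\mathcal T$-tensors. Their entries are linearly independent. The $M_c$ are inequivalent irreducible $\mathcal T$-tensors, so we may take $u^c=M_c$ for $c\le g$.

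Every $\mathcal T$-tensor $u$ is similar to a block-triangular one whose diagonal blocks are zero or among the $u^c$. We call the nonzero diagonal blocks the *constituents* of $u$. The operator $\rho_N(u)$ is the sum of the $\rho_N(u^c)$ over the constituents, counted with multiplicity.

**Theorem V.4.** For $N\ge3$, the operators $\rho_N(u^1),\dots,\rho_N(u^{\hat g})$ form a basis of $\mathcal Z_N$.

*Proof.* They are linearly independent and belong to $\mathcal Z_N$, so we only need to show that they span it.

Write $\Delta(a)=a_{(1)}\otimes a_{(2)}$, with a sum understood. The duals of $m\mathcal T=\mathrm{id}$ and of Eq. (11) read
$$a_{(1)}\star a_{(2)}=a,\qquad a_{(1)}\otimes(a_{(2)}\star b)=(a\star b_{(1)})\otimes b_{(2)}.$$
Let $\mathcal I$ be the span of $\mathcal A\star\mathcal R\star\mathcal A$. For $z\in\mathcal R$,
$$(a\star z_{(1)})\otimes(z_{(2)}\star b)=a_{(1)}\otimes(a_{(2)}\star z\star b)=(a\star z\star b_{(1)})\otimes b_{(2)}.$$
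This element lies in $(\mathcal A\otimes\mathcal I)\cap(\mathcal I\otimes\mathcal A)=\mathcal I\otimes\mathcal I$. Applying $\star$ gives $a\star z\star b\in\mathcal I\star\mathcal I$. The nilpotent ideal $\mathcal I$ thus equals its own square, so $\mathcal I=0$.

Take $y\in\mathcal Z_N$ and define $f(a_1,\dots,a_N)=\mathrm{Tr}[y\,(a_1\otimes\cdots\otimes a_N)]$. On each bond $y$ lies in the range of $\mathcal T$. So $f$ depends on two cyclically adjacent arguments only through their $\star$-product. For $z\in\mathcal R$ it follows that
$$f(\dots,a,z,b,\dots)=f(\dots,a,\,z\star b_{(1)},\,b_{(2)},\dots)=0,$$
because $a\star z\star b_{(1)}\in\mathcal I$.

Hence $f$ descends to the unital algebra $\mathcal A/\mathcal R$, where factors can still be moved between adjacent arguments. Moving all factors to the first argument gives $f=h(a_1\star\cdots\star a_N)$ for a linear functional $h$. Moving a factor across the bond $(N,1)$ gives $h(a\star b)=h(b\star a)$. So $h$ is a combination of the traces on the $\hat g$ matrix blocks, and $y$ is the same combination of the $\rho_N(u^c)$. ∎

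### E. Minimal steady-state degeneracy

The competing Lindbladian in the next theorem need not be frustration-free, translation invariant or geometrically local.

**Theorem V.5.** Let $\mathcal L'$ be a Lindbladian that is a sum of terms acting on at most $k$ sites each, with $N\ge2k+1$. If $\mathcal L'(\rho_N)=0$, then $\mathcal Z_N\subseteq\ker\mathcal L'$. In particular, $\hat g$ is the minimal degeneracy.

*Proof.* Call a $\mathcal T$-tensor $u$ *stationary* if $\mathcal L'(\rho_N(u))=0$. We must show that every $u^c$ is stationary.

*Step 1: Constituents of a stationary tensor are stationary.* Choose a one-site linear map $\Pi_c$ that fixes the entries of $u^c$ and annihilates those of every other $u^{c'}$. On the sites $B=\{1,\dots,2k+1\}$, form the majority vote
$$\mathrm{Maj}_c=\sum_{B'\subseteq B,\ |B'|>k}\ \prod_{j\in B'}\Pi_c^{(j)}\prod_{j\in B\setminus B'}(\mathrm{id}-\Pi_c^{(j)}).$$
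Each term $\mathcal L'_Z$ of $\mathcal L'$ leaves at least $k+1$ sites of $B$ untouched. On each such site, $\Pi_c$ acts on $\mathcal L'_Z\rho_N(u^{c'})$ as the scalar $\delta_{cc'}$. Summing over the terms gives
$$\mathrm{Maj}_c\,\mathcal L'\rho_N(u^{c'})=\delta_{cc'}\,\mathcal L'\rho_N(u^c).$$
Applying $\mathrm{Maj}_c$ to $\mathcal L'\rho_N(u)=0$ proves the claim. In particular, $M_1,\dots,M_g$ are stationary.

*Step 2: The positive operator $\Omega=\omega^{\otimes N}\prod_{i=1}^N\eta_{i,i+1}$ lies in $\ker\mathcal L'$.* Write $\eta=\sum_\kappa b_\kappa\otimes a_\kappa$ with linearly independent $b_\kappa\in\mathcal A_R$ and linearly independent $a_\kappa\in\mathcal A_L$. By Lemma IV.2, $w_{\kappa\kappa'}=\omega a_\kappa b_{\kappa'}$ is a $\mathcal T$-tensor with $\rho_N(w)=\Omega$, and
$$\mathcal T_3(\sigma)=\sum_{\kappa,\kappa'}\omega\sigma_Lb_\kappa\otimes w_{\kappa\kappa'}\otimes\omega\sigma_Ra_{\kappa'}.$$
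The left side lies in $G^{\otimes3}$, so linear independence gives $w_{\kappa\kappa'}\in G$. The constituents of $w$ then have entries in $G$, so they are among $M_1,\dots,M_g$. By Step 1, $w$ is stationary.

*Step 3: The entries of stationary tensors span $\mathcal A$.* Let $\mathcal G$ be their span. It contains $G$. It is closed under adjoints, since the entrywise adjoint of a stationary tensor is stationary.

Write $\eta^{-1}=\sum_\kappa b'_\kappa\otimes a'_\kappa$ with $b'_\kappa\in\mathcal A_R$ and $a'_\kappa\in\mathcal A_L$, and include the two vanishing terms $0\otimes\sigma_L^{-1}$ and $\sigma_R^{-1}\otimes0$. For stationary $u$ and $v$, define
$$(u\boxtimes v)_{\alpha\alpha'\kappa,\ \beta\beta'\kappa'}=u_{\alpha\beta}\,v_{\alpha'\beta'}\,\omega^{-1}a'_\kappa b'_{\kappa'}.$$
Equation (3) gives $\mathcal T(xy\omega^{-1})=\mathcal T(x)\mathcal T(y)\mathcal T(\omega)^{-1}$. Together with Eqs. (6) and (7), this shows that $u\boxtimes v$ is a $\mathcal T$-tensor. It generates $\rho_N(u)\rho_N(v)\Omega^{-1}$, which lies in $\ker\mathcal L'$ by Step 2 and (F1). Its entries include $u_{\alpha\beta}v_{\alpha'\beta'}\sigma^{-1}$. Therefore
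$$xy\sigma^{-1}\in\mathcal G\qquad\text{for all }x,y\in\mathcal G.$$
Taking $x=\sigma$ gives $\sigma\mathcal G\sigma^{-1}=\mathcal G$. It follows that $\mathcal D=\mathcal G\sigma^{-1}=\sigma^{-1}\mathcal G$ is a unital $*$-algebra invariant under conjugation by $\sigma$. By (F4), $\mathcal G$ is the fixed-point space of a channel on $\mathcal A$. Since $G\subseteq\mathcal G$, property (R) gives $\mathcal G=\mathcal A$.

*Step 4: Conclusion.* A direct sum of stationary tensors is stationary. So some stationary $u$ has entries spanning $\mathcal A$, and $\pi_u$ is faithful. Given $c$, choose $a\in\mathcal A$ that is represented by the identity in $u^c$ and by zero in all other irreducible tensors. If $u^c$ were not a constituent of $u$, then $\pi_u(a)$ would be nilpotent. By faithfulness $a$ would be $\star$-nilpotent, contradicting its choice. Hence $u^c$ is a constituent of $u$, and it is stationary by Step 1. ∎

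### F. No-go theorem for long-range correlated fixed points

The next result extends the no-go theorem of Ref. [1] from simple RFPs to all RFPs. It also removes the assumption made there on imaginary eigenvalues.

We use the Lieb–Robinson bound in the following form [23]. For a Lindbladian with terms of range $k$ and diamond norm at most one, the Heisenberg evolution of a one-site observable $O$ is within $C\|O\|e^{vt-\gamma R}$ of an operator supported within distance $R$. The constants $C,v,\gamma>0$ depend only on $k$.

**Theorem V.6.** Let $r>1$ and $N\ge4k$. Let $\mathcal L'=\sum_{i=1}^N\mathcal L'_i$, where $\mathcal L'_i$ is a Lindbladian on the $k$ sites starting at $i$. Suppose that $\mathcal L'(\rho_N)=0$ and $\dim\ker\mathcal L'=\hat g$. Then the $\mathcal L'_i$ do not all commute. If $\|\mathcal L'_i\|_\diamond\le1$, the mixing time is $\Omega(N)$.

*Proof.* By Theorem V.5, $\ker\mathcal L'=\mathcal Z_N$. Let $O_j$ be the observable $\mathrm{Dec}^*(q_1)$ on site $j$, so that $0\le O_j\le\mathbf 1$. By Eq. (6), $\mathrm{Tr}(O_jy)$ does not depend on $j$ for $y\in\mathcal Z_N$.

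For $s=1,2$, let $\xi_s$ be the normalized state obtained by projecting one site of $\rho_N$ onto $q_s$. By Eq. (6), $\xi_s\in\mathcal Z_N$. Every $O_j$ has expectation one in $\xi_1$ and zero in $\xi_2$.

Let $\xi$ be the product of the marginal of $\xi_1$ on one half of the ring and the marginal of $\xi_2$ on the other half. Let $j,j'$ be the centers of the two halves. Suppose that $O_j$ and $O_{j'}$, evolved to time $t$, are each within $\delta$ of an operator supported on their own half. Since $\xi_1$ and $\xi_2$ are steady,
$$\mathrm{Tr}[(O_j-O_{j'})\,e^{t\mathcal L'}(\xi)]\ge1-4\delta.$$
The observable $O_j-O_{j'}$ has norm at most one and has zero expectation on $\mathcal Z_N$. So $e^{t\mathcal L'}(\xi)$ has trace-norm distance at least $1-4\delta$ from $\mathcal Z_N$. For large $N$, the Lieb–Robinson bound gives $\delta\le1/8$ up to a time proportional to $N$.

If the terms commuted, only those acting on site $j$ would affect $O_j$, and likewise for $j'$. We could then take $\delta=0$ at all times. The time average of $e^{t\mathcal L'}(\xi)$ would be a steady state outside $\mathcal Z_N$, a contradiction. ∎

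Theorems V.3–V.6 show that three properties of an RFP are equivalent:

- It has no long-range correlations.
- It has a commuting local Lindbladian of minimal degeneracy.
- It has a rapid-mixing local Lindbladian of bounded strength and minimal degeneracy.

**Example V.7 (Fibonacci boundary state).** This RFP has $\mathcal A=M_2(\mathbb C)\oplus M_3(\mathbb C)$, $g=2$ and a transfer matrix of rank one [1]. Non-adjacent sites are therefore uncorrelated, so $r=1$. The 13 entries of its two blocks span $\mathcal A$, so $\hat g=2$. Equation (10) is thus a commuting parent Lindbladian of degeneracy two that mixes in time $O(\log N)$. The same reasoning applies to every biconnected $C^*$-weak Hopf algebra.

This is consistent with the obstruction of Ref. [7]. A product state converges quickly to some steady state, but that state need not be one of the strongly symmetric ones.

**Example V.8 (Degeneracy larger than $g$).** Let $Z$ be the clock matrix on $\mathbb C^n$, with $n\ge3$, and take $M=\frac1n\mathrm{diag}(\mathbf 1,\mathbf 1,Z,Z^\dagger)$. It generates
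$$\rho_N\propto2\cdot\mathbf 1+Z^{\otimes N}+(Z^\dagger)^{\otimes N}\ge0$$
and has $g=3$. It is an RFP: $\mathcal S_0$ adds two classical digits modulo $n$, and $\mathcal T_0$ splits a digit into a uniformly random pair with that sum. Here $\mathcal A=\mathbb C^n$ and $\star$ is convolution on $\mathbb Z_n$, so $\hat g=n$. The formula "minimal degeneracy $=g$", valid for the classes in Ref. [1], therefore fails for general RFPs.

## VI. Parent Lindbladian Constructions: General MPDO

### A. Minimal degeneracy at a given range

We now drop the RFP assumption. Fix $\ell\ge2$ and apply (F5) to $G_\ell$. Let $P_\ell$ be its support projector, and put
$$\mathcal A_\ell=\bigoplus_\lambda B(\mathcal H_\lambda)\otimes\mathbf 1\oplus0,\qquad\mathcal N_\ell=\bigoplus_\lambda\mathbf 1\otimes B(\mathcal K_\lambda)\oplus0.$$
With $Y_\lambda$ the diagonal block of $Y$ on $\mathcal H_\lambda\otimes\mathcal K_\lambda$, define
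$$\mathcal E^{(\ell)}(Y)=\bigoplus_\lambda\mathrm{Tr}_{\mathcal K_\lambda}(Y_\lambda)\otimes\tau_\lambda+\mathrm{Tr}[(\mathbf 1-P_\ell)Y]\frac{\mathbf 1}{d^\ell},\qquad\mathcal L^{(\ell)}=\sum_i(\mathcal E_i^{(\ell)}-\mathrm{id}).$$
The sum runs over all windows of $\ell$ consecutive sites, on an open chain or on a ring. This is a parent Lindbladian. The first term of $\mathcal E^{(\ell)}$ is the projection onto the minimal fixed-point space used in Ref. [15]. The second is a depolarizing reset, as in dissipative state preparation [11].

Let $\mathcal B_N$ be the $*$-algebra of operators that lie in $\mathcal A_\ell\otimes B(\text{rest})$ for every window. Equivalently, they are supported in every $P_\ell^{(i)}$ and commute with every $\mathcal N_\ell^{(i)}$.

Call $\ell$ *regular* unless $P_{\ell-1}=\mathbf 1$ and $P_\ell\ne\mathbf 1$. Since $P_\ell\le P_{\ell-1}\otimes\mathbf 1$ and $P_\ell\le\mathbf 1\otimes P_{\ell-1}$, at most one value of $\ell$ is not regular.

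**Theorem VI.1.** Let $N\ge\ell$ and $\rho_N\ne0$. Every parent Lindbladian of range $\ell$ has degeneracy at least $\dim\mathcal B_N$. If $\ell$ is regular, $\mathcal L^{(\ell)}$ attains this value.

*Proof.* Let $e$ be the unit of $\mathcal B_N$, and let $\mathcal H$ be the Hilbert space of the chain.

*Lower bound.* Let $\mathcal L'_i$ be a term of a parent Lindbladian $\mathcal L'$. By (F5), each Kraus operator $K$ of $e^{t\mathcal L'_i}$ has $KP_\ell^{(i)}\in\mathcal N_\ell^{(i)}$, and this algebra commutes with $\mathcal B_N$. Hence $e^{t\mathcal L'_i}$ preserves $B(e\mathcal H)$, and on that space it conserves $\mathrm{Tr}(by)$ for all $b\in\mathcal B_N$. The restriction of $\mathcal L'$ to $B(e\mathcal H)$ therefore has a range of codimension at least $\dim\mathcal B_N$. Its kernel has at least that dimension.

*Support of the steady states.* The kernel of $\mathcal L^{(\ell)}$ is the fixed-point space of the average $\bar{\mathcal E}$ of the $\mathcal E_i^{(\ell)}$. Call a subspace *invariant* if all Kraus operators of $\bar{\mathcal E}$ preserve it. On each window, these span $\mathcal N_\ell$ together with all $|\chi\rangle\langle\zeta|$ such that $P_\ell\zeta=0$.

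The support of a fixed state is invariant, and every nonzero invariant subspace supports a fixed state. By (F1), the joint support of the fixed points is thus a sum of minimal invariant subspaces. Let $W$ be one of them.

Suppose that $W$ is not contained in the range of some $P_\ell^{(i)}$. Applying the operators $|\chi\rangle\langle\zeta|$ gives $W\supseteq\mathcal H_I\otimes\psi$, where $I$ is that window and $\psi\ne0$ is a vector on the other sites. We claim that such an interval $I$ can always be enlarged by an adjacent site $j$.

By regularity, there is a nonzero $\zeta_0\in\ker P_{\ell-1}$. Place it on the $\ell-1$ sites of $I$ nearest to $j$. Choose a vector $v$ on site $j$ with $\psi'=\langle v|\psi\rangle\ne0$. The product $\zeta$ of $\zeta_0$ and $v$ lies in $\ker P_\ell$. Applying $|\chi\rangle\langle\zeta|$ for all $\chi$ gives $W\supseteq\mathcal H_{I\cup\{j\}}\otimes\psi'$, which proves the claim.

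Iterating gives $W=\mathcal H$. This contradicts minimality, because the support of $\rho_N$ is nonzero, invariant and contained in the range of $P_\ell^{(i)}\ne\mathbf 1$.

So $W$ lies in the range of every $P_\ell^{(i)}$, and it is invariant under the $*$-algebras $\mathcal N_\ell^{(i)}$. Its projector then belongs to $\mathcal B_N$, which gives $W\subseteq e\mathcal H$.

*Counting.* On $e\mathcal H$, the Kraus operators span $\sum_i\mathcal N_\ell^{(i)}e$, which is closed under adjoints. The orthogonal complement in $e\mathcal H$ of the joint support of the fixed points is therefore invariant, so it is zero. Thus $\bar{\mathcal E}$ has an invertible fixed state on $e\mathcal H$. By (F2), its fixed-point space has the dimension of the commutant of the $\mathcal N_\ell^{(i)}e$ in $B(e\mathcal H)$. That commutant is $\mathcal B_N$. ∎

In particular, at a regular range, $\rho_N$ is the unique steady state of some parent Lindbladian if and only if $\dim\mathcal B_N=1$. No assumption on its rank is needed.

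### B. Bounded degeneracy and exact renormalization

To bound $\dim\mathcal B_N$ we count leading words, as in the proof of Bergman's gap theorem [25]. We need the following result of Balogh and Bollobás [24]. Suppose an infinite set of finite words is closed under taking contiguous subwords and contains $h\le\ell$ words of length $\ell$. Then it contains at most $(h+1)^2/4$ words of each length $N\ge\ell+h$.

**Theorem VI.2.** The following are equivalent.

1. $M$ has a parent Lindbladian of fixed range whose degeneracy on open chains is bounded in $N$.
2. $M$ is exactly renormalizable.
3. $\sup_n\dim\mathcal F_n<\infty$.
4. $\dim\mathcal F_\ell\le\ell$ for a single regular $\ell$.

If condition 4 holds, then for all $N\ge2\ell$ the degeneracy of $\mathcal L^{(\ell)}$ is at most $(\dim\mathcal F_\ell+1)^2/4$ on open chains, and on rings with $\rho_N\ne0$.

*Proof.* (2⇔3) By (F5), the composed channel in Definition III.2 fixes $\mathcal F_n$, so $\dim\mathcal F_n\le d_*^2$. Conversely, the analogues of $\mathrm{Dec}$ and $\mathrm{Enc}$ for $G_n$ compress $n$ sites to dimension $\sum_\lambda\dim\mathcal H_\lambda\le\dim\mathcal F_n$.

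(1⇒3) On an open chain of $n$ sites, a parent Lindbladian annihilates $G_n$. By (F5), its kernel contains $\mathcal F_n$.

(3⇒4) All large $\ell$ are regular.

(4⇒1) On open chains, Theorem VI.1 holds for every $N\ge\ell$, since any state in $G_N$ can replace $\rho_N$ in its proof. It therefore suffices to bound $\dim\mathcal B_N$.

Fix an ordered basis of $B(\mathbb C^d)$, label product basis elements by words, and order the words lexicographically. The *leading word* of a nonzero operator is the largest word with a nonzero coefficient. By Gaussian elimination, the dimension of a subspace equals its number of leading words. So $\mathcal A_\ell$ has $h=\dim\mathcal F_\ell\le\ell$ leading words.

Let $xyz$ be the leading word of some $b\in\mathcal B_N$, where $y$ has length $\ell$. The component of $b$ with prefix $x$ and suffix $z$ belongs to $\mathcal A_\ell$ and has leading word $y$. Thus every length-$\ell$ subword of a leading word of $\mathcal B_N$ is one of the $h$ leading words of $\mathcal A_\ell$.

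The set of all words with this property is closed under taking subwords. It is infinite, because $\mathcal B_N\ne0$ for all $N$ by Theorem VI.1. The result of Ref. [24] gives $\dim\mathcal B_N\le(h+1)^2/4$ for $N\ge2\ell$. Closing the chain into a ring only adds constraints to $\mathcal B_N$. ∎

The next two examples are diagonal MPDOs, for which (F5) reduces to the minimal sufficient statistic. Two strings then lie in the same block $\lambda$ exactly when their matrix products are nonzero and proportional.

**Example VI.3 (The threshold is sharp).** Let $\rho_N=\xi_0^{\otimes N}+\xi_1^{\otimes N}$, where $\xi_0\ne\xi_1$ are invertible diagonal qubit states. The blocks are labeled by Hamming weight, so $\dim\mathcal F_\ell=\ell+1$. The algebra $\mathcal B_N$ contains all functions of the total weight. Every parent Lindbladian therefore has degeneracy at least $N+1$, and $\ell$ cannot be replaced by $\ell+1$ in condition 4.

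**Example VI.4 (Open chains are needed in condition 1).** Give a string over $\{0,1,2\}$ the weight $\mathrm{tr}(A^{i_1}\cdots A^{i_N})$, where
$$A^0=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad A^1=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad A^2=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
The block of a string other than $0^n$ is determined by its first nonzero symbol and its number of trailing zeros. So $\dim\mathcal F_n=2n+1$, and this MPDO is not exactly renormalizable.

At $\ell=2$ we have $P_2=\mathbf 1$, and the nontrivial blocks are $\{0i,i1,i2\}$ for $i=1,2$. On a ring, moves within these blocks connect every string except $0^N$ to $1^N$. By Theorem VI.1, the degeneracy on rings is two.

## VII. Outlook

We have constructed a frustration-free parent Lindbladian with the smallest possible steady-state space for every MPDO fixed point. Long-range correlations are the only obstruction to commutativity and rapid mixing. Three questions remain.

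First, our results away from fixed points are weaker than those at fixed points. They establish minimality only among parent Lindbladians of the same range. They give no mixing time, and they do not show that every steady state is annihilated term by term. It would be useful to know which exactly renormalizable MPDOs mix rapidly, as injective MPS do [12].

Second, Example VI.4 shows that bounded degeneracy on rings is strictly weaker than exact renormalizability. Theorem VI.1 reduces it to the growth of $\dim\mathcal B_N$, but we do not know a finite criterion for that growth.

Third, the construction of Section V rests on two commuting boundary algebras within each site. A similar structure for renormalization channels in two dimensions might yield parent Lindbladians for mixed-state topological orders.
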